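\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\shom}{\underline{\operatorname{hom}}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Self-extensions over quantum complete intersections and tame algebras}
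\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every non-projective module over a quantum complete intersection has a non-split self-extension. This answers a question of Marczinzik and strengthens a theorem of Xia, which requires vanishing in degrees one and two. The proof rests on a descent theorem for rigid modules, which also gives the Huneke--Wiegand conjecture for the rings of all free numerical semigroups. We then describe, over an arbitrary tame algebra, the semi-Gorenstein-projective modules that have self-extensions in only finitely many degrees. As an application, the generalised Auslander--Reiten condition holds for all tame gendo-symmetric algebras and for all tame algebras over the algebraic closure of a finite field.
\end{abstract}

\maketitle

\section{Introduction}
Unless stated otherwise, algebras are finite dimensional over an algebraically closed field $K$ and modules are finitely generated left modules. A module $M$ over an algebra $A$ is \emph{rigid} if $\Ext_A^1(M,M)=0$, and \emph{semi-Gorenstein-projective} if $\Ext_A^i(M,A)=0$ for all $i>0$. The Auslander--Reiten conjecture predicted that a module with $\Ext^i_A(M,M\oplus A)=0$ for all $i>0$ is projective. Counterexamples to it, and to the conjectures of Tachikawa and Nakayama, were recently given in \cite{O1,O2}. It remains to understand over which algebras, and in which degrees, self-extensions can vanish.

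Following \cite{Mar}, an indecomposable module $M$ is \emph{$l$-special} if $l\geq1$ is the largest integer with $\Ext_A^l(M,M)\neq 0$. Marczinzik used such modules over symmetric algebras to build gendo-symmetric algebras that are not weakly Gorenstein. His examples live over \emph{quantum complete intersections}
$$K\langle x_1,\dots,x_n\rangle/(x_i^{a_i},\ x_ix_j-q_{ij}x_jx_i\ (i>j)),\qquad a_i\geq2,\ q_{ij}\neq0 .$$
In \cite[Section 6]{Mar} he asked over which fields $l$-special modules exist, and whether a quantum complete intersection can have a non-projective rigid module. There are no such rigid modules over group algebras of $p$-groups \cite{Ta} or, more generally, over local Hopf algebras \cite{Mar2}. They do exist over some commutative local selfinjective algebras \cite{BM}. For quantum complete intersections, Xia \cite{X} recently showed that $\Ext^1_A(M,M)=\Ext_A^2(M,M)=0$ forces $M$ to be projective. Our first main result answers the question on rigid modules.

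\begin{maintheorem}\label{A}
Every rigid module over a quantum complete intersection, over any field, is projective.
\end{maintheorem}

Like Xia, we start from the fact that rigid modules are gradable. The new step is Theorem \ref{descent}: when an algebra is obtained from a subalgebra by adjoining a root, a graded indecomposable module is either induced from the subalgebra or has an explicit non-split self-extension.

The same theorem applies in Krull dimension one. The Huneke--Wiegand conjecture \cite{HW} says that a torsion-free module $M$ over a one-dimensional Gorenstein local domain $R$ is free when $M\otimes_R\Hom_R(M,R)$ is torsion-free. It holds for hypersurfaces \cite{HW}, and Garc\'ia-S\'anchez and Leamer \cite{GL} proved it for two-generated monomial ideals of complete intersection numerical semigroup rings. We treat modules of every rank for the free semigroups, see Definition \ref{free}. These give complete intersections of arbitrary codimension. They include all symmetric semigroups with three generators and the value semigroups of all plane branches.

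\begin{maintheorem}\label{B}
The Huneke--Wiegand conjecture holds for $K[[S]]$, where $K$ is any field and $S$ is any free numerical semigroup.
\end{maintheorem}

In section 4 we turn to $l$-special modules. Schulz \cite{Sch} found $1$-special modules over quantum exterior algebras in two variables, which are tame. Erdmann \cite{E} studied modules with finitely many self-extensions over weakly symmetric algebras with radical cube zero. Our last main result shows that over any tame algebra, every example behaves like that of Schulz.

\begin{maintheorem}\label{C}
Let $A$ be tame and let $M$ be an indecomposable non-projective semi-Gorenstein-projective module with $\Ext_A^i(M,M)=0$ for $i\gg0$.
\begin{enumerate}
\item $M$ is $1$-special.
\item The modules $\Omega^n(M)$ are pairwise non-isomorphic and have bounded dimension.
\item For $n\gg0$, the module $\Omega^n(M)$ lies in a homogeneous tube and has infinite codominant dimension.
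\end{enumerate}
No such module exists if $A$ is gendo-symmetric or if $K=\overline{\mathbb F}_p$.
\end{maintheorem}

Chen, Chen, Wen and Xia \cite{CCWX} recently proved that tame algebras have representation dimension at most three, and deduced the Auslander--Reiten conjecture for them using \cite{ZZ}. Part (1) contains that consequence, but our proof is independent of their work. The point of Theorem \ref{C} is that vanishing is assumed only in large degrees, and then non-projective modules do occur. The theorem also shows that a symmetric algebra with an $l$-special module, such as the Liu--Schulz algebra used in \cite{Mar}, has to be wild.

We do not settle the Auslander--Reiten conjecture for commutative rings, nor the question on rigid modules for arbitrary complete intersections.

\section{Preliminaries}
\subsection{General preliminaries}
We refer to \cite{ARS} for Auslander--Reiten theory. We write $D=\Hom_K(-,K)$, and $\hom$, $\shom$, $\ext^i$ for the dimensions of $\Hom_A$, $\sHom_A$, $\Ext_A^i$. The Auslander--Reiten formula reads
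\begin{equation}\label{AR}
\sHom_A(Z,N)\cong D\Ext_A^1(N,\tau Z).
\end{equation}
A module has \emph{infinite codominant dimension} if all terms of its minimal projective resolution are injective. An algebra is \emph{gendo-symmetric} if it is the endomorphism algebra of a generator over a symmetric algebra.

The next lemma is known in various forms, see \cite{KMV,X}. We include a proof that works in every characteristic.

\begin{lemma}\label{gradable}
\begin{enumerate}
\item A rigid module over a $\Z^n$-graded algebra has a compatible $\Z^n$-grading.
\item Let $S$ be a numerical semigroup and $a\geq1$. Grade $R=K[[S]]\subseteq K[[t]]$ by the exponents of $t$ modulo $a$. Then every rigid torsion-free $R$-module has a compatible $\Z/a$-grading.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G$ be a connected linear algebraic group and $T$ a torus. Suppose that $G\rtimes T$ acts on a variety and that a point $x$ has an open $G$-orbit. This orbit is dense in an irreducible component, so the connected group $T$ preserves it. Hence the stabiliser of $x$ maps onto $T$, and so does a maximal torus $T'$ of the stabiliser. The character group $X(T)$ is thus a subgroup of $X(T')$.

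(1) Let $G=\operatorname{GL}(M)$ act on the variety of module structures on $M$, and let $T=(K^*)^n$ act through the grading of $A$. The orbit of a rigid module is open by Voigt's lemma. The weight spaces of $T'$ give an $X(T')$-grading of $M$ compatible with the grading of $A$. A choice of representatives for the cosets of $X(T)=\Z^n$ turns it into a $\Z^n$-grading.

(2) Let $M$ have rank $r$ and put $F=K[[t]]M\cong K[[t]]^r$. Choose $c\geq1$ with $t^cK[[t]]\subseteq R$, so that $t^cF\subseteq M\subseteq F$. Let $G=\operatorname{GL}_r(K[t]/(t^c))$ act on the Grassmannian of $R$-submodules of $F/t^cF$, and let $T=K^*$ rescale $t$. The tangent space at $M/t^cF$ is $\Hom_R(M/t^cF,F/M)$. By rigidity each of its elements lifts to a map $M\to F$, and such a map extends to a $K[[t]]$-endomorphism of $F$. So the $G$-orbit is open.

After a change of basis of $F$, the torus $T'$ lies in the product of $T$ with the diagonal torus. Choosing coset representatives as in (1), we obtain integer degrees for the basis vectors of $F$ such that $M/t^cF$ is a graded subspace of $F/t^cF$. Reducing the degrees modulo $a$ gives the claim.
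\end{proof}

\subsection{Semi-Gorenstein-projective modules}
Let $D_{sg}(A)$ be the quotient of the bounded derived category by the perfect complexes. In this category $\Omega(X)\cong X[-1]$ for every module $X$. We put
$$E^i(X,Y)=\Hom_{D_{sg}(A)}(X,Y[i]),\qquad E(X,Y)=\bigoplus_{i\in\Z}E^i(X,Y),$$
and write $E(X)$ for the graded algebra $E(X,X)$, with composition as product. We use the following standard facts, see \cite{Buc}, \cite[Corollary 3.3]{RZ} and \cite[Proposition 3.4]{Mar}.

\begin{proposition}\label{semiGP}
Let $X$ be semi-Gorenstein-projective and $Y$ any module. Then $E^0(X,Y)=\sHom_A(X,Y)$ and $E^i(X,Y)=\Ext_A^i(X,Y)$ for $i\geq1$. If $X$ is indecomposable and non-projective, so is $\Omega(X)$.
\end{proposition}

Let $\T\subseteq D_{sg}(A)$ consist of the objects isomorphic to shifts of semi-Gorenstein-projective modules. These modules are closed under extensions and syzygies, so $\T$ is a Hom-finite Krull--Schmidt triangulated category. For $X\in\T$ and $n\gg0$, let $X_n$ be the semi-Gorenstein-projective module without projective summands that is isomorphic to $X[-n]$. Then $X_{n+1}\cong\Omega(X_n)$ and
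\begin{equation}\label{shift}
\Ext_A^1(X_a,Y_b)\cong E^{a-b+1}(X,Y)\qquad\text{for }X,Y\in\T.
\end{equation}

\subsection{Tame algebras}
We call $A$ \emph{tame} if, for each $d$, there are finitely many $A$-$K[t]$-bimodules, free of rank $d$ over $K[t]$, whose specialisations at the points of $K$ include all indecomposable modules of dimension $d$. Representation-finite algebras are allowed.

A \emph{homogeneous tube} is an Auslander--Reiten component of the form $\Z A_\infty/\langle\tau\rangle$. Its modules $T(r)$, $r\geq1$, satisfy $\tau T(r)\cong T(r)$, and there are non-split exact sequences $0\to T(r)\to T(r+s)\to T(s)\to0$. So $\Ext_A^1$ is non-zero on any pair of its modules, and only finitely many of them have dimension below a given bound.

\begin{theorem}\label{tamefacts}
Let $A$ be tame and $d\geq1$.
\begin{enumerate}
\item All but finitely many indecomposable modules of dimension at most $d$ lie in homogeneous tubes.
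\item The indecomposable modules of dimension at most $d$ can be divided into finitely many classes with the following property. For $X$ and $Y$ in different Auslander--Reiten components, $\hom(X,Y)$ depends only on the classes of $X$ and $Y$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is \cite[Theorem D and Corollary E]{CB}. Part (2) is contained in the description of the Hom-spaces of tame algebras in \cite{BDZZ}.
\end{proof}

We also need the theorem of Small, Stafford and Warfield \cite{SSW}.

\begin{theorem}\label{SSW}
Let $R$ be a finitely generated $K$-algebra of Gelfand--Kirillov dimension one. Then its prime radical $\mathfrak n$ is nilpotent, and $R/\mathfrak n$ is a finitely generated module over its centre.
\end{theorem}

\section{Descent of rigid modules}
\subsection{The descent theorem}
In this subsection algebras may be infinite dimensional. Let $B\subseteq A$ be $K$-algebras and $\alpha$ an automorphism of $B$. Assume that $A$ is a free $B$-module with basis $1,y,\dots,y^{a-1}$, where
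$$y^a\in B\qquad\text{and}\qquad yb=\alpha(b)y\quad\text{for all }b\in B.$$
We grade $A$ by $\Z/a$, with $B$ in degree zero and $y$ in degree one.

\begin{theorem}\label{descent}
Let $M=\bigoplus_{i\in\Z/a}M_i$ be a graded $A$-module such that $\End_A(M)$ is local with residue field $K$. Assume that there is a $K$-linear bijection $u\colon M\to M$ that preserves each $M_i$, commutes with $y$ and satisfies $u(bm)=\alpha(b)u(m)$. If $M$ is rigid, then there is an $i$ such that $M\cong A\otimes_BM_i$, and $M_i$ is a rigid $B$-module.
\end{theorem}

When $\alpha$ is the identity, one can take $u$ to be the identity.

\begin{proof}
Choose an injective map $\gamma\colon\Z/a\to K$. Let $\Gamma$ and $g$ be the $B$-linear operators on $M$ that act on $M_i$ by the scalars $\gamma(i)$ and $\gamma(i+1)-\gamma(i)$, respectively. Then $\Gamma y-y\Gamma=yg$.

Let $B$ act diagonally on $M\oplus M$ and put
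$$Y=\begin{pmatrix}y&ug\\0&y\end{pmatrix}.$$
We have $Yb=\alpha(b)Y$. The upper right entry of $Y^a$ acts on $M_i$ as
$$\sum_{j=0}^{a-1}y^{a-1-j}\,ug\,y^j=uy^{a-1}\sum_{j=0}^{a-1}\bigl(\gamma(i+j+1)-\gamma(i+j)\bigr)=0 .$$
So $Y^a$ is the action of $y^a\in B$. Letting $y$ act by $Y$ therefore makes $M\oplus M$ a self-extension of the $A$-module $M$.

This extension splits. Hence there is a $B$-linear map $\varphi\colon M\to M$ with $\varphi y-y\varphi=ug$. We may replace $\varphi$ by its homogeneous component of degree $-1$. Then $\partial=u^{-1}\varphi$ has degree $-1$ and satisfies
$$\partial y-y\partial=g,\qquad \partial b=\alpha^{-1}(b)\partial .$$
The operator $h=y\partial-\Gamma$ is $B$-linear of degree zero, and
$$hy-yh=y(\partial y-y\partial)-(\Gamma y-y\Gamma)=0 .$$
Thus $h\in\End_A(M)$. This ring is local and $\gamma$ is injective, so there is an $i_0$ such that $h+\gamma(i)$ is invertible for every $i\neq i_0$.

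Now $y\partial$ acts on $M_i$ as $h+\gamma(i)$, and $\partial y=y\partial+g$ acts on $M_{i-1}$ as $h+\gamma(i)$ too. So $y\colon M_{i-1}\to M_i$ is bijective for $i\neq i_0$. This means that multiplication $A\otimes_BM_{i_0}\to M$ is an isomorphism. Finally $\Ext_B^1(M_{i_0},M)\cong\Ext_A^1(M,M)=0$, and $M_{i_0}$ is a direct summand of the $B$-module $M$.
\end{proof}

\subsection{Quantum complete intersections}
Rigidity and projectivity are preserved and reflected by field extensions. So Theorem \ref{A} is the case $C=K$ of the next result.

\begin{theorem}\label{qci}
Let $Q$ be a quantum complete intersection and $C$ any algebra. Every rigid $C\otimes_KQ$-module is isomorphic to $N\otimes_KQ$ for a rigid $C$-module $N$.
\end{theorem}
\begin{proof}
We use induction on the number $n$ of variables, the case $n=0$ being trivial. Put $A=C\otimes_KQ$ and $y=x_n$. Let $B$ be the subalgebra generated by $C$ and $x_1,\dots,x_{n-1}$. Then we are in the situation of the previous subsection, with $a=a_n$, $\alpha|_C=\mathrm{id}$ and $\alpha(x_j)=q_{nj}x_j$.

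Let $M$ be rigid; we may assume that it is indecomposable. By Lemma \ref{gradable} it is $\Z^n$-graded, where $C$ has degree zero and the $x_j$ have the standard basis vectors as degrees. Let $u$ act in degree $(d_1,\dots,d_n)$ by the scalar $\prod_{j<n}q_{nj}^{d_j}$, and grade $M$ by $d_n$ modulo $a$. Theorem \ref{descent} shows that $M$ is induced from a rigid $B$-module, to which the induction hypothesis applies.
\end{proof}

\begin{corollary}
Let $X$ be a non-projective module over a quantum complete intersection $Q$. Then $\End_Q(Q\oplus X)$ has dominant dimension exactly two.
\end{corollary}
\begin{proof}
By Mueller's theorem, see \cite[Theorem 2.3]{Mar}, this dominant dimension equals $1+\inf\{i\geq1\mid\Ext_Q^i(X,X)\neq0\}$.
\end{proof}

\subsection{The Huneke--Wiegand conjecture}
\begin{definition}\label{free}
\emph{Free} numerical semigroups are defined recursively. The semigroup $\mathbb N$ is free. If $S'$ is free, $a\geq2$ and $s\in S'$ is coprime to $a$, then $aS'+\mathbb Ns$ is free.
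\end{definition}

\begin{proof}[Proof of Theorem \ref{B}]
The ring $R=K[[S]]$ is a complete intersection, hence Gorenstein. Let $M$ be torsion-free and put $M^*=\Hom_R(M,R)$. Then $M\cong\operatorname{RHom}_R(M^*,R)$, so
$$\operatorname{RHom}_R(M,M)\cong\operatorname{RHom}_R(M\otimes_R^LM^*,R).$$
Since $\Tor_1^R(M,M^*)$ is torsion, this gives $\Ext_R^1(M,M)\cong\Ext_R^1(M\otimes_RM^*,R)$. The latter vanishes when $M\otimes_RM^*$ is torsion-free. It thus suffices to show that rigid torsion-free modules are free.

By faithfully flat base change we may assume that $K$ is algebraically closed. We may also assume that $M$ is indecomposable. Then $\End_R(M)$ is local with residue field $K$, because $R$ is complete. For $S=\mathbb N$ there is nothing to prove.

Let $S=aS'+\mathbb Ns$ as in Definition \ref{free}. Put $B=K[[aS']]\cong K[[S']]$ and $y=t^s$. Then $R$ has the $B$-basis $1,y,\dots,y^{a-1}$, and $y^a\in B$. Since $s$ is a unit modulo $a$, the grading with $\deg y=1$ is a relabelling of the grading by exponents modulo $a$. So $M$ is gradable by Lemma \ref{gradable}(2). Theorem \ref{descent} gives $M\cong R\otimes_BN$ for a rigid $B$-submodule $N$ of $M$. It is torsion-free, hence free by induction.
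\end{proof}

\section{Tame algebras and $l$-special modules}
Throughout this section $A$ is tame.

\subsection{Counting extensions}
We count parameters in families of extensions. The bound on the number of parameters of a tame algebra is due to de la Pe\~na \cite{P}. Using such counts to control syzygies is an idea of Rickard \cite{Ric}; his argument has a gap (see \cite{FW}), and we use none of its statements.

\begin{lemma}\label{count}
Let $V\subseteq\Ext_A^1(X,Y)$ be a subspace. There is an extension
$$\xi\colon\quad0\to Y\xrightarrow{\iota}W\xrightarrow{\pi}X\to0$$
in $V$ such that the kernel of the map $V\to\Ext_A^1(W,W)$, $\eta\mapsto\iota\eta\pi$, has dimension at least $\dim V-\dim W$.
\end{lemma}
\begin{proof}
Put $d=\dim X+\dim Y$, and let $\mathcal M$ be the variety of $d$-dimensional modules. By tameness there are finitely many morphisms $\phi_i\colon K^{s_i}\to\mathcal M$, with $s_i\leq d$, whose images together meet every orbit. A linear choice of cocycles gives a morphism $f\colon V\to\mathcal M$ that sends an extension to its middle term.

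The constructible sets $\{(\eta,\lambda)\mid f(\eta)\cong\phi_i(\lambda)\}$ together project onto $V$. So one of them has dimension at least $\dim V$, and one of its fibres over $K^{s_i}$ has dimension at least $\dim V-d$. This fibre is the preimage $f^{-1}(O)$ of an orbit $O$. Choose $\xi\in f^{-1}(O)$ at which the tangent space has dimension at least $\dim V-d$.

The tangent space of $O$ at $W=f(\xi)$ is the space of coboundaries: it contains them, and both spaces have dimension $d^2-\hom(W,W)$. The differential of $f$ sends $\eta$ to a cocycle representing $\iota\eta\pi$. So $\iota\eta\pi=0$ for every tangent vector $\eta$ of $f^{-1}(O)$ at $\xi$.
\end{proof}

\begin{lemma}\label{ineq}
If $\Ext_A^1(N,A)=0$, then every module $Z$ satisfies
$$\bigl|\ext^1(N,Z)-\ext^1(N,\tau Z)\bigr|\leq2\sqrt{\shom(N,N)\hom(Z,Z)}.$$
\end{lemma}
\begin{proof}
Put $e=\shom(N,N)$ and $z=\hom(Z,Z)$. By \eqref{AR}, the difference in question is $\delta=\ext^1(N,Z)-\shom(Z,N)$.

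First apply Lemma \ref{count} to $V=\Ext_A^1(N,Z)$. Its map is the composite
$$\Ext_A^1(N,Z)\to\Ext_A^1(W,Z)\to\Ext_A^1(W,W).$$
The first kernel is a quotient of $\End_A(Z)$, and the second is a quotient of $\sHom_A(W,N)$. Maps from $Z$ to projective modules extend to $W$, since $\Ext_A^1(N,A)=0$. So $\sHom_A(N,N)\to\sHom_A(W,N)\to\sHom_A(Z,N)$ is exact. The kernel of the composite thus has dimension at most $z+e+\shom(Z,N)$, and
$$\delta\leq e+z+\dim N+\dim Z.$$

Next let $\omega\in\Ext_A^1(N,\Omega N)$ be the class of the projective cover. Apply Lemma \ref{count} to the space $V\subseteq\Ext_A^1(Z,\Omega N)$ of pullbacks $\omega f$ with $f\colon Z\to N$. It is isomorphic to $\sHom_A(Z,N)$. Write $\xi=\omega f$ and consider
$$\Ext_A^1(Z,\Omega N)\to\Ext_A^1(Z,W)\to\Ext_A^1(W,W).$$
The first kernel is a quotient of $\End_A(Z)$. The second consists of the classes $(g\omega)f$ with $g\colon\Omega N\to W$. Its dimension is therefore at most
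$$\ext^1(N,W)\leq\ext^1(N,\Omega N)+\ext^1(N,Z)=e+\ext^1(N,Z).$$
Hence $-\delta\leq e+z+\dim\Omega N+\dim Z$.

Replacing $N$ and $Z$ by $N^a$ and $Z^b$ gives $ab|\delta|\leq a^2e+b^2z+O(a+b)$. Letting $a,b$ grow with fixed ratio, we get $|\delta|\leq te+z/t$ for all rational $t>0$. The infimum of the right hand side is $2\sqrt{ez}$.
\end{proof}

\subsection{Modules with finite dimensional Tate cohomology}
\begin{proposition}\label{bounded}
Let $M$ be semi-Gorenstein-projective with $\dim E(M)<\infty$. Then the terms $P_n$ of its minimal projective resolution have bounded dimension, and they are injective for $n\gg0$.
\end{proposition}
\begin{proof}
Put $h_n(Z)=\ext^n(M,Z)$ and $e=\dim E(M)$. Let $I$ be a finite set of positive integers on which $h_n(Z)-h_n(\tau Z)$ is non-zero and of constant sign. The module $N=\bigoplus_{n\in I}\Omega^{n-1}(M)$ has $\shom(N,N)\leq e|I|$. Lemma \ref{ineq} gives $|I|\leq2\sqrt{e|I|\hom(Z,Z)}$, so $|I|$ is bounded. Therefore, for each module $Z$,
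\begin{equation}\label{equal}
h_n(Z)=h_n(\tau Z)\qquad\text{for }n\gg0.
\end{equation}

Call $Z$ \emph{negligible} if $h_n(Z)=0$ for $n\gg0$. Projective and injective modules are negligible. The negligible modules are closed under direct summands and, by \eqref{equal}, under $\tau$ and $\tau^{-1}$. If two terms of a short exact sequence are negligible, so is the third.

Let $P$ be indecomposable projective and not injective. The end terms of the almost split sequence starting in $P$ are negligible, hence so is its middle term. For each non-injective indecomposable summand $X$ of $\rad P$, the module $\tau^{-1}X$ is a summand of this middle term. So $\rad P$ is negligible, and then so is $\tp P$. The multiplicity of $P$ in $P_n$ is $h_n(\tp P)$, so $P_n$ is injective for $n\gg0$. Dually, the socle of an indecomposable injective module that is not projective is negligible.

Now let $P$ be indecomposable projective-injective and not simple. Then $\tau(P/\soc P)\cong\rad P$. By \eqref{equal}, for $n\gg0$,
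$$h_{n+2}(\soc P)=h_{n+1}(P/\soc P)=h_{n+1}(\rad P)=h_n(\tp P).$$
Sum over all such $P$. On each side, the simple modules that do not occur are negligible. So $P_{n+2}$ and $P_n$ have the same number of indecomposable summands for $n\gg0$.
\end{proof}

\begin{proposition}\label{tubes}
Let $X,Y\in\T$ be indecomposable with $\dim E(X\oplus Y)<\infty$.
\begin{enumerate}
\item The $X_n$ are pairwise non-isomorphic and of bounded dimension. They lie in homogeneous tubes for $n\gg0$.
\item If $E^i(X,Y)\neq0$, then for each $n\gg0$ the module $Y_n$ lies in the tube of $X_{n+i}$ or in the tube of $X_{n+i-1}$.
\item $E^i(X,X)\neq0$ if and only if $i\in\{0,1\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) An isomorphism $X_n\cong X_m$ with $n\neq m$ would give a unit of non-zero degree in the finite dimensional algebra $E(X)$. The rest follows from Proposition \ref{bounded} and Theorem \ref{tamefacts}(1). In particular, a tube contains only finitely many of the $X_n$ and $Y_n$.

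(2) Apply Theorem \ref{tamefacts}(2) to a bound for the dimensions of the $X_n$ and $Y_n$. Refine the classes so that the dimension vector is constant on each. For $n\gg0$, the class of $Y_n$ contains $Y_m$ for infinitely many $m$. Put $a=n+i-1$. Choose such an $m$ so large that $Y_m$ lies outside the tubes of $X_a$ and $X_{a+1}$, and that $\Ext_A^1(X_a,Y_m)=0$. The latter is possible by \eqref{shift}.

If $P$ is the projective cover of $X_a$, then for every module $Z$,
$$\ext^1(X_a,Z)=\hom(X_{a+1},Z)-\hom(P,Z)+\hom(X_a,Z).$$
Suppose that $Y_n$ also lies outside the two tubes. Then the right hand side takes the same value at $Y_n$ and at $Y_m$. So $E^i(X,Y)\cong\Ext_A^1(X_a,Y_n)=0$, a contradiction.

(3) Clearly $E^0(X,X)\neq0$, and $E^1(X,X)\cong\Ext_A^1(X_n,X_n)\neq0$ by (1). Suppose that $E^i(X,X)\neq0$. If $i\geq2$, iterating (2) puts infinitely many $X_n$ into one tube. If $i\leq-1$, iterating (2) puts all $X_n$ with $n\gg0$ into finitely many tubes. Both are impossible.
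\end{proof}

\subsection{From one-sided to two-sided vanishing}
For symmetric algebras, Tate duality shows that $E(M)$ is finite dimensional as soon as it vanishes in large positive degrees. We now prove this for all tame algebras.

\begin{proposition}\label{operator}
Let $M$ be semi-Gorenstein-projective and $E=E(M)$. Assume that $E^i=0$ for all $i>t$, where $t\geq0$, and that $\dim E=\infty$. Then there is a homogeneous $c\in E$ of negative degree such that $E$ is a finitely generated left $K[c]$-module.
\end{proposition}
\begin{proof}
Put $R=\bigoplus_{i\leq0}E^i$ and $e=\dim E^0$. For $n\geq t$, apply Lemma \ref{ineq} to $N=\Omega^n(M)$ and $Z=M$. Here $\Ext_A^1(N,M)=0$, while $\ext^1(N,\tau M)=\dim E^{-n}$ by \eqref{AR}. So the homogeneous components of $R$ have bounded dimension.

We claim that each graded two-sided ideal $L$ of $R$ is finitely generated as a left ideal. Suppose not. Then, for any $r$, there are $x_i\in L\cap E^{-j_i}$ for $1\leq i\leq r$ with
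$$j_1\geq t,\qquad j_{i+1}>j_i+t,\qquad x_i\notin L_i,$$
where $L_i$ is the left ideal generated by the elements of $L$ of degree greater than $-j_i$. For $a,b\geq1$ put
$$X=M^b,\qquad Y=\bigoplus_{i=1}^r\Omega^{j_i+1}(M)^a .$$
An element of $\Ext_A^1(X,Y)$ is a tuple of $a\times b$ matrices, the $i$-th having entries in $E^{-j_i}$. Let $V$ be the subspace where these entries lie in $Kx_i$. It has dimension $rab$. Take $\xi=(\xi_i)\in V$ and $\iota,\pi$ as in Lemma \ref{count}.

Let $\eta\in V$ satisfy $\iota\eta\pi=0$, and compute in $\T$. We have $\eta\pi=\xi f$ for some $f\colon W\to X$. Since $j_i+1>t$, there are no non-zero maps $Y\to X$. So $f=h\pi$ for an endomorphism $h$ of $X$. Then $(\eta-\xi h)\pi=0$, which gives $\eta=g\xi+\xi h$ for an endomorphism $g=(g_{il})$ of $Y[1]$.

The block $g_{il}$ has entries in $E^{j_l-j_i}$, so it vanishes for $l>i$. For $l<i$, the entries of $g_{il}\xi_l$ lie in $L_i$. Hence
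$$\eta_i\equiv g_{ii}\xi_i+\xi_ih\pmod{L_i}.$$
An element of $V$ is determined by these residues. So the space of such $\eta$ has dimension at most $e(ra^2+b^2)$, and Lemma \ref{count} yields
$$rab\leq e(ra^2+b^2)+O(a+b).$$
Taking $b=2ea$ and letting $a$ grow gives $r\leq4e^2$. Since $r$ was arbitrary, the claim follows.

Applying the claim to $\bigoplus_{i<0}E^i$ shows that $R$ is a finitely generated algebra. It is infinite dimensional with components of bounded dimension, so it has Gelfand--Kirillov dimension one. Its prime radical $\mathfrak n$ is graded. By Theorem \ref{SSW} and the Artin--Tate lemma, $R/\mathfrak n$ is finite over its centre, which is a finitely generated graded algebra of Krull dimension one. Graded Noether normalisation gives a homogeneous $c\in R$ of negative degree such that $R/\mathfrak n$ is finite over $K[c]$.

By the claim, each $\mathfrak n^i/\mathfrak n^{i+1}$ is a finitely generated left $R/\mathfrak n$-module. As $\mathfrak n$ is nilpotent, $R$ is a finitely generated left $K[c]$-module. So is $E$, because $R$ has finite codimension in $E$.
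\end{proof}

\begin{theorem}\label{twosided}
Let $M$ be semi-Gorenstein-projective with $\Ext_A^i(M,M)=0$ for $i\gg0$. Then $\dim E(M)<\infty$.
\end{theorem}
\begin{proof}
Suppose not. Put $E=E(M)$ and take $c\in E^{-j}$ as in Proposition \ref{operator}. For $m\geq1$, let $C(m)\in\T$ be the cone of $c^m\colon M\to M[-mj]$, and put $C=C(1)$. Left multiplication by $c^m$ on $E$ has finite dimensional kernel and cokernel. So $E(M,C(m))$ is finite dimensional, and hence so is $E(C\oplus C(m))$.

The graded $K[c]$-module $E$ has a non-zero free summand, so $E/c^mE$ is non-zero in at least $m$ degrees. Therefore
\begin{equation}\label{many}
E(M,C(m))\text{ is non-zero in at least }m\text{ degrees.}
\end{equation}
We will bound the number of these degrees independently of $m$.

By Proposition \ref{tubes}(1), $\tau C_n\cong C_n$ for $n\gg0$. So \eqref{AR} and \eqref{shift} give
$$E^i(C,M)\cong\sHom_A(C_n,M_{n-i})\cong D\Ext_A^1(M_{n-i},C_n)\cong DE^{1-i}(M,C).$$
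Thus $s=2\dim E(C,M)$ is finite, and $\dim E(C,C(m))\leq s$ for all $m$.

Let $X$ be an indecomposable summand of $C(m)$ and put $U=E(M,X)$. This space is finite dimensional. It is non-zero, since otherwise $E(C(m),X)=0$. Let $p$ and $q$ be its lowest and highest degrees. The exact sequences
$$U^{i-1+j}\to U^{i-1}\to E^i(C,X)\to U^{i+j}\to U^i$$
show that $E^{p-j}(C,X)$ and $E^{q+1}(C,X)$ are non-zero. In particular, $C(m)$ has at most $s$ indecomposable summands.

Choose indecomposable summands $Y,Y'$ of $C$ with $E^{q+1}(Y,X)\neq0$ and $E^{p-j}(Y',X)\neq0$. By Proposition \ref{tubes}(2), for $n\gg0$ the tube of $X_n$ contains modules $Y_a$ and $Y'_b$ with $a\geq n+q$ and $b\leq n+p-j$. Then $\Ext_A^1(Y_a,Y'_b)\neq0$, so $E^{a-b+1}(C,C)\neq0$. If $w$ is the highest degree of $E(C)$, it follows that $q-p+1\leq w$.

Hence $E(M,C(m))$ is non-zero in at most $sw$ degrees. This contradicts \eqref{many} for $m>sw$.
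\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Theorem \ref{twosided}, $E(M)$ is finite dimensional. Statements (1), (2) and (3) now follow from Propositions \ref{bounded} and \ref{tubes}.

Let $A$ be gendo-symmetric. Every module $N$ of codominant dimension at least two satisfies $\tau N\cong\Omega^2(N)$, by \cite[Proposition 4.3]{Mar}. So (3) gives $\Omega^{n+2}(M)\cong\Omega^n(M)$ for $n\gg0$, which contradicts (2).

Let $K=\overline{\mathbb F}_p$. Then $A$ and $M$ are defined over a finite subfield, and all syzygies of $M$ are defined over the same subfield. There are only finitely many such modules of bounded dimension, which again contradicts (2).
\end{proof}

An algebra satisfies the \emph{generalised Auslander--Reiten condition} if every module $X$ with $\Ext_A^i(X,X\oplus A)=0$ for $i\gg0$ has finite projective dimension.

\begin{corollary}
Tame gendo-symmetric algebras and tame algebras over $\overline{\mathbb F}_p$ satisfy the generalised Auslander--Reiten condition. In particular, a symmetric algebra with an $l$-special module is wild.
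\end{corollary}
\begin{proof}
Let $X$ be as above. A sufficiently high syzygy of $X$ is semi-Gorenstein-projective, and by dimension shifting its self-extensions vanish in large degrees. By Theorem \ref{C} it has no non-projective indecomposable summand. The last statement follows from Drozd's tame and wild theorem.
\end{proof}

\begin{example}
Let $q\in K^*$ not be a root of unity. The algebra $A=K\langle x,y\rangle/(x^2,y^2,xy+qyx)$ is tame and selfinjective, and $A/A(x+y)$ is the $1$-special module of Schulz. So the modules of Theorem \ref{C} exist over every algebraically closed field other than the fields $\overline{\mathbb F}_p$. The example also shows that vanishing in degree one in Theorem \ref{A} cannot be replaced by vanishing in all degrees at least two.
\end{example}

\section{Open Questions}
\begin{enumerate}
\item Is every rigid module over a commutative artinian local complete intersection free? Does Theorem \ref{B} extend to all complete intersection numerical semigroups? Our descent theorem needs the ring to be built by adjoining roots.
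\item Is every semi-Gorenstein-projective module over a tame $\overline{\mathbb F}_p$-algebra Gorenstein-projective? Theorem \ref{C} concerns self-extensions only, and this question seems to need a version for pairs of modules.
\item Does the Auslander--Reiten conjecture hold for commutative finite dimensional algebras?
\end{enumerate}

\end{document}
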